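\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\img}{Im}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
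\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Asymptotically optimal Hecke and Sturm bounds]{Asymptotically optimal Hecke and Sturm bounds for Hilbert modular forms over real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any real quadratic field, $\fd$ its different, and $\Gamma$ a congruence subgroup of index $d$ in $\SL(\OK\oplus\fd^{-1})$. We write down a set of Fourier indices at the cusps of $\Gamma$ which determines every Hilbert modular form of parallel weight $k$, both over $\CC$ and modulo every prime. The set has $\frac12d\,\zeta_K(-1)k^2+O(k)$ elements. This is asymptotic to the dimension of the space of forms, so the leading constant is the best possible. We also give bounds for arbitrary weights and groups that use a single cusp.
\end{abstract}

\maketitle

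\section*{Introduction}

For elliptic modular forms, the number of Fourier coefficients needed to recognize a form is known very precisely.

\begin{thm*}[Hecke, Sturm \cite{St}]
Let $f$ be a modular form of weight $k$ for a congruence subgroup of index $d$ in $\mathrm{PSL}_2(\ZZ)$, expanded in a local parameter at a cusp. If its coefficients of index at most $dk/12$ vanish, then $f=0$. If $f$ has algebraic integer coefficients, the same holds modulo any prime.
\end{thm*}

In even weight the space has dimension $dk/12+O_d(1)$, so almost none of these conditions is superfluous. The aim of this article is to prove a theorem with the same feature over a real quadratic field $K$ of discriminant $D$.

For Hilbert modular forms, Baba, Chakraborty and Petridis \cite{BCP} proved a bound over $\CC$ by a spectral method, and Takai \cite{Ta} proved one for congruences using ample line bundles on toroidal compactifications. Burgos Gil and Pacetti \cite[Theorems 4.1 and 5.4]{BP} obtained an explicit bound for the groups $\SL_2(\OK,\fa)$ whose surface is not rational. They show that a nonzero form of even parallel weight $k$ vanishes at a cusp to order at most
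\[
2kn\,\zeta_K(-1)/\beta,\qquad \beta=\textstyle\sum_j(b_j-2).
\]
Here $(b_j)$ is the cycle resolving the cusp, and $n$ is an auxiliary level at which the surface is minimal of general type. The bound also holds modulo primes not dividing $Dn$. As $k$ grows, the number of coefficients it involves is asymptotic to $4n^2\zeta_K(-1)/\beta$ times the dimension. This factor is unbounded in $D$. Our main theorem replaces it by $1$.

Let $\fd$ be the different and $\Gamma_K=\SL_2(\OK,\fd)$. To a cusp of $\Gamma_K$ one attaches a fractional ideal $\fb$, and the Fourier indices at the cusp lie in $\fb^2$. We will see that every totally positive $\xi\in K$ can be written in exactly one way as
\[
\xi=x(\nu_1^2+\nu_1\nu_2+\nu_2^2)+y(\nu_1^2-\nu_1\nu_2+\nu_2^2),\qquad x\in\QQ_{>0},\ y\in\QQ_{\ge0},
\]
with $(\nu_1,\nu_2)$ a $\ZZ$-basis of $\fb$ such that $\nu_1\gg0$ and $\nu_2>0>\nu_2'$. Put
\[
\wt(\xi)=10x+12y,\qquad \wt(0)=0 .
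\]

\begin{thm*}
Let $\Gamma\subset\Gamma_K$ be a congruence subgroup of index $d$ containing $-1$, and let $k\ge1$. Let $\Sigma_k(\Gamma)$ be the set of Fourier indices with $\wt(\xi)\le k$, taken at all cusps of $\Gamma$ and modulo their stabilizers.
\begin{enumerate}
\item A form of parallel weight $k$ for $\Gamma$ whose coefficients vanish on $\Sigma_k(\Gamma)$ is zero.
\item For forms that are $\fp$-integral at all cusps, the same holds modulo any power of $\fp$. There is no restriction on the prime $\fp$.
\item We have $|\Sigma_k(\Gamma)|\le\frac12d\,\zeta_K(-1)(k+16)^2$ and
\[
|\Sigma_k(\Gamma)|=\tfrac12d\,\zeta_K(-1)\,k^2+O_\varepsilon(d\,k\,D^{1+\varepsilon}).
\]
In particular $|\Sigma_k(\Gamma)|/\dim M_k(\Gamma)\to1$ as $k\to\infty$.
\end{enumerate}
\end{thm*}

No set with fewer than $\dim M_k(\Gamma)$ elements can satisfy (1). The theorem needs no auxiliary level and no hypothesis on the type of the surface, and it includes the primes dividing $D$ or the level. For cusp forms of weight $20$ over $\QQ(\sqrt{29})$, a space of dimension $92$, it uses $106$ coefficients where \cite{BP} uses $390$.

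The group $\SL_2(\OK,\fa)$ is conjugate to $\Gamma_K$ in $\GL_2^+(K)$ when $\fa$ lies in the genus of $\fd$. This covers $\SL_2(\OK)$ when no prime $p\equiv3\pmod4$ divides $D$. We do not obtain the constant $1$ for the other genera, for non-parallel weights, or when only one out of several cusps is used. For these cases we prove two weaker results.
\begin{itemize}
\item Theorem \ref{thm:onecusp} applies to all congruence groups, weights and primes, and uses only the cusp $\infty$. For $\Gamma_K$ and parallel weight it needs asymptotically at most $3$ times the dimension.
\item Theorem \ref{thm:area} is a statement over $\CC$ that loses only an absolute factor, for every group and weight. For every $\fa$ it replaces the order bound above by $k\sqrt{45\zeta_K(-1)/(2\beta)}$.
\end{itemize}

The classical theorem can be proved by dividing by $\Delta$. We divide instead by the pullback $\chi$ of Igusa's cusp form of weight $10$, whose use in the Hilbert case goes back to Hammond \cite{Ha}. The zeros of $\chi$ are products of elliptic curves, and on them one has the form $\Delta\otimes\Delta$ of weight $12$. Because $12>10$, a form vanishing to order more than $k/12$ is divisible by a definite power of $\chi$. Its leading terms are then spread over a long segment, and only one end of that segment has to be inspected.

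Several ingredients come from earlier work. The fan we use is the one shown by M\"oller and Zagier \cite{MZ} to give Bainbridge's compactification, and the intersection theory of the product locus over $\CC$ is studied in \cite{Ba}. Convex hulls of supports were used for Siegel modular forms by Poor and Yuen \cite{PY}, and the bound $k/10$ for congruences between Siegel forms of degree two appears in \cite{CCK}. Pairing with a nef divisor, as we do for Theorem \ref{thm:onecusp}, is the method of \cite{BP}.

The first section defines the set $\Sigma_k(\Gamma)$ and the form $\chi$. The second studies the zeros of $\chi$ in arbitrary characteristic. Parts (1) and (2) of the theorem are proved in the third section, and part (3) in the fourth. The fifth section deals with general weights and levels, and the last one contains examples.

\section{Hilbert modular forms}

\subsection{Basic definitions and notations}
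We regard $K$ as a subset of $\RR^2$ through $\xi\mapsto(\xi,\xi')$, write $U$ for the units of $\OK$, and put $q^\xi=\exp(2\pi i(\xi z_1+\xi'z_2))$ for $z\in\HH^2$. The group $\SL_2(\OK,\fa)$ is the stabilizer in $\SL_2(K)$ of the lattice of row vectors $\OK\oplus\fa^{-1}$. All congruence subgroups are assumed to contain $-1$. In particular, $\Gamma(n)$ is generated by $-1$ and the principal congruence subgroup of level $n$ of $\Gamma_K$. We write $M_k(\Gamma)$ and $S_k(\Gamma)$ for the modular forms and cusp forms of weight $(k,k)$.

A \emph{frame} is an element $g\in\SL_2(K)$ such that
\[
(\OK\oplus\fd^{-1})g=\fb\oplus\fb^{-1}\fd^{-1}
\]
for some fractional ideal $\fb$. Every point of $\mathbb P^1(K)$ is $g\infty$ for some frame $g$, and the class of $\fb$ identifies the cusps of $\Gamma_K$ with the ideal classes \cite[Chapter I]{vdG}.

For a congruence subgroup $\Gamma$, the stabilizer of $\infty$ in $g^{-1}\Gamma g$ acts by maps $z\mapsto\epsilon z+\mu$. Let $V_g\subset U^2$ be its group of multipliers $\epsilon$, and $X_g$ the trace dual of its lattice of translations. If $\Gamma$ has index $d$ in $\Gamma_K$, then $X_g\supset\fb^2$, and the \emph{widths}
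\[
w_g=[X_g:\fb^2]\,[U^2:V_g]
\]
of the cusps of $\Gamma$ over a given cusp of $\Gamma_K$ add up to $d$.

The expansion of $G\in M_k(\Gamma)$ in the frame $g$ is
\[
G_g=\Nm(\fb)^{-k}\,G|_kg=\sum_{\xi\in X_g,\ \xi\gg0\text{ or }\xi=0}a_g(\xi)\,q^\xi .
\]
Passing to another frame for the same cusp of $\Gamma$ replaces $\fb$ by some $\alpha\fb$ and $\xi$ by $\alpha^2\xi$, and multiplies the coefficients by roots of unity. In particular, up to roots of unity $a_g(\xi)$ depends only on $\xi$ modulo $V_g$.

\subsection{The polygon of a cusp}
An \emph{edge} of $\fb$ is a $\ZZ$-basis $e=(\nu_1,\nu_2)$ with $\nu_1\gg0$ and $\nu_2>0>\nu_2'$. These are the edges of Conway's river \cite{Co} for the norm form. Any basis with $\Nm(\nu_1\nu_2)<0$ becomes an edge after a unique reordering and change of signs. In this way $K^\times$ acts on pairs $(\fb,e)$. Put
\[
s_e=\nu_1^2+\nu_2^2,\qquad r_e=\nu_1\nu_2,\qquad v_e^\pm=s_e\pm r_e,\qquad m_e=[\fb^2:\ZZ s_e+\ZZ r_e].
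\]
The elements $v_e^\pm$ are totally positive, and $\alpha\in K^\times$ multiplies them by $\alpha^2$. Let $t_e$ be the linear form on $\RR^2$ with $t_e(s_e)=1$ and $t_e(r_e)=0$. Since $r_e>0>r_e'$, it is positive on $\RR_{\ge0}^2\smallsetminus\{0\}$.

\begin{lemma}\label{lem:siegel}
The set $\mathcal E$ of pairs $(\fb,e)$ modulo $K^\times$ is in bijection with the set of integer triples $(a,b,c)$ with $a,c>0$ and $b^2+4ac=D$, modulo $(a,b,c)\sim(c,-b,a)$. For corresponding elements,
\begin{equation}\label{eq:lattice}
\fb^2=\ZZ s_e+\ZZ r_e+\ZZ\,\frac{as_e-br_e}{a+c},\qquad m_e=a+c .
\end{equation}
Moreover $\sum_{e\in\mathcal E}m_e=60\,\zeta_K(-1)$.
\end{lemma}

\begin{proof}
The number $\omega=\nu_2/\nu_1$ satisfies $\omega>0>\omega'$, and $\ZZ+\ZZ\omega$ is a fractional ideal. The numbers with these properties are the $(b+\sqrt D)/2a$ with $(a,b,c)$ as stated. An element of positive norm does not change $\omega$. One of negative norm replaces it by $1/\omega=(-b+\sqrt D)/2c$. This gives the bijection.

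The relation $a\nu_2^2-b\nu_1\nu_2-c\nu_1^2=0$ reads $(a+c)\nu_1^2=as_e-br_e$. As $\gcd(a,b,c)=1$, we get \eqref{eq:lattice}. The involution on triples has no fixed point, so
\[
\sum_{e\in\mathcal E}m_e=\sum_{(a,b,c)}a=\sum_{b^2<D,\ b\equiv D\,(2)}\sigma_1\Big(\frac{D-b^2}4\Big)=60\,\zeta_K(-1)
\]
by Siegel's formula \cite{Za}.
\end{proof}

Let $\Pi\subset\RR_{>0}^2$ be the convex hull of the values $Q(\nu_1,\nu_2)$, where $(\nu_1,\nu_2)$ is a basis of $\fb$ and $Q$ runs over the positive definite integral binary quadratic forms. It does not depend on the basis.

\begin{lemma}\label{lem:polygon}
\begin{enumerate}
\item For an edge $e=(\nu_1,\nu_2)$ we have $t_e(Q(\nu_1,\nu_2))\ge1$, with equality exactly for $Q=[1,l,1]$, $l\in\{-1,0,1\}$. Hence $t_e\ge1$ on $\Pi$, with equality exactly on the segment $[v_e^-,v_e^+]$.
\item The cones $\{xv_e^++yv_e^-:x>0,\ y\ge0\}$, for $e$ an edge of $\fb$, form a partition of $\RR_{>0}^2$.
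\end{enumerate}
\end{lemma}

\begin{proof}
For $Q=[i,l,j]$ the value of $t_e$ is $i\,t_e(\nu_1^2)+j\,t_e(\nu_2^2)$. The numbers $t_e(\nu_1^2)$ and $t_e(\nu_2^2)$ are positive with sum $1$, and $i,j\ge1$. This proves (1).

Edges exist, because every class of forms of discriminant $D$ contains a form whose outer coefficients have opposite signs. Given an edge $e$, exactly one of $(\nu_1+\nu_2,\nu_2)$ and $(\nu_1,\nu_1+\nu_2)$ is an edge $e^*$, and $v_{e^*}^-=v_e^+$. The map $e\mapsto e^*$ is a bijection that commutes with totally positive units. Since $r_e>0>r'_e$, the ratio $v/v'$ is larger at $v_e^+$ than at $v_e^-$. By Lemma \ref{lem:siegel} there are finitely many edges modulo units, so each orbit of $e\mapsto e^*$ is stable under a unit of infinite order. The ratios along one orbit therefore increase from $0$ to $\infty$, and its cones partition $\RR_{>0}^2$.

It remains to see that every edge $e$ lies in this orbit. By (1), $s_e$ is the first point of $\Pi$ on its ray, so it lies on the segment of some edge $e_1$ of the orbit. Now $t_{e_1}\ge1$ on $[v_e^-,v_e^+]$, with equality at the midpoint. Hence $t_{e_1}=t_e$ and the two segments coincide. Since $(\nu_1\pm\nu_2)^2=s_e\pm2r_e$, the segment determines the edge, and $e=e_1$.
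\end{proof}

For $\xi=xv_e^++yv_e^-$ with $x>0$ and $y\ge0$ we put
\[
t(\xi)=x+y,\qquad\wt(\xi)=10x+12y,
\]
and we put $t(0)=\wt(0)=0$. By Lemma \ref{lem:polygon}, $t=\min_et_e$. In particular $t(\xi+\eta)\ge t(\xi)+t(\eta)$.

\begin{defi}
For $\Gamma\subset\Gamma_K$ choose one frame $g$ for each cusp of $\Gamma$. The set $\Sigma_k(\Gamma)$ consists of the pairs $(g,\xi)$, where $\xi\in X_g$ is zero or totally positive, is taken modulo $V_g$, and satisfies $\wt(\xi)\le k$.
\end{defi}

The region $\wt\le k$ is not convex. It is a saw, whose teeth are the triangles with vertices $0$, $\frac k{10}v_e^+$ and $\frac k{12}v_e^-$.

\subsection{The Igusa form}
Let $\chi_{10}$ be the Siegel cusp form of degree two and weight $10$. Its Fourier coefficients $c_Q$ are indexed by positive definite integral binary forms. We normalize it so that all $c_Q$ are integers, $c_{[1,\pm1,1]}=1$ and $c_{[1,0,1]}=-2$; see \cite{Ig}.

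\begin{lemma}\label{lem:product}
A principally polarized abelian surface over an algebraically closed field at which $\chi_{10}$ vanishes is a polarized product of two elliptic curves.
\end{lemma}

\begin{proof}
Over $\CC$ this is classical \cite{Ha}. The moduli stack of principally polarized abelian surfaces is smooth over $\ZZ$ with geometrically irreducible fibres, and $\chi_{10}$ is defined on it by the $q$-expansion principle \cite[Chapters IV and V]{FC}. Since one coefficient equals $1$, the divisor of $\chi_{10}$ contains no fibre, so it is the closure of its generic fibre. Finally, if a polarized product of elliptic curves has good reduction, then so do the factors, and the reduction is their product.
\end{proof}

The torus $\CC^2/(\OK z+\fd^{-1})$ carries a natural principal polarization, so $\chi_{10}$ pulls back to a form $\chi\in M_{10}(\Gamma_K)$. In a frame $g$, and for a basis $(\nu_1,\nu_2)$ of $\fb$, the period matrix is $(\nu_i\nu_jz_1+\nu_i'\nu_j'z_2)_{i,j}$. Thus $\chi_g=\sum_Qc_Q\,q^{Q(\nu_1,\nu_2)}$. By Lemma \ref{lem:polygon} its exponents lie in $\Pi$, and for every edge $e$,
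\begin{equation}\label{eq:chi}
\chi_g=q^{v_e^-}(q^{r_e}-1)^2+(\text{terms with }t_e>1).
\end{equation}

\section{Hilbert modular surfaces}

We treat the two cases of the theorem together.
\begin{itemize}
\item In the \emph{Hecke case}, $\FF=\CC$, every series is called integral, and $\tilde a=a$.
\item In the \emph{Sturm case}, $\fp$ is a prime of $\overline\QQ\subset\CC$ with residue field $\FF$. A series is integral if its coefficients lie in a number field and are $\fp$-integral, and $\tilde a$ is the reduction of $a$.
\end{itemize}
A form $G$ is \emph{integral} if all the series $G_g$ are.

\subsection{Integral models}
Fix $n\ge3$ invertible in $\FF$; nothing will depend on this choice. At each cusp of $\Gamma(n)$ choose a smooth, projective, $V_g$-admissible fan in the cone of linear forms that are positive on $\RR_{\ge0}^2\smallsetminus\{0\}$. We take it fine enough to contain all the rays $\RR_{>0}t_e$.

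The following is due to Rapoport \cite[\S\S4--6]{Ra} and Chai \cite{Ch}, together with Deligne and Pappas \cite{DP} at the ramified primes. See \cite[\S2]{Di} for an account that includes all primes.

\begin{thm}\label{thm:model}
There is an irreducible normal projective surface $Y$ over $\FF$, with a dense open subset $Y^\circ$ and a semi-abelian scheme $\mathcal A$ that is a principally polarized abelian surface over $Y^\circ$, with the following properties.
\begin{enumerate}
\item The completion of $Y$ along $Y\smallsetminus Y^\circ$ is a disjoint union over the cusps of $\Gamma(n)$. Each piece is the quotient by $V_g$ of the completion, along its boundary, of the torus embedding of $\operatorname{Spec}\FF[X_g]$ given by the fan. On it, $\mathcal A$ is Mumford's degenerating family with character group $\fb$ and period pairing $(\mu,\nu)\mapsto q^{\mu\nu}$.
\item The determinant $L$ of the Hodge bundle of $\mathcal A$ has positive degree on each curve meeting $Y^\circ$, and degree zero on each boundary curve.
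\item A form $G\in M_k(\Gamma(n))$ that is integral at one cusp is integral. It defines a section of $L^k$ whose expansions are the series $\tilde G_g$.
\end{enumerate}
\end{thm}

A boundary curve $B$ corresponds to a ray of the fan. Let $\lambda_B$ be the form on this ray with $\lambda_B(X_g)=\ZZ$, so that $q^\xi$ has order $\lambda_B(\xi)$ along $B$. We write $B_e$ for the curve attached to the ray of $t_e$.

\subsection{The product locus}
Put $h(\lambda)=\min_\Pi\lambda$ and
\[
E=\sum_Bh(\lambda_B)B,\qquad Z=\Div(\chi)-E .
\]
These are Cartier divisors, since $Y$ is smooth along the boundary.

\begin{lemma}\label{lem:boundary}
The divisor $Z$ is effective and contains no boundary curve. The only boundary curves it meets are the $B_e$, and
\[
h(\lambda_{B_e})\,Z\cdot B_e=2\,[X_g:\ZZ s_e+\ZZ r_e].
\]
\end{lemma}

\begin{proof}
The fan contains the rays of all the $t_e$. So for each of its cones there is a vertex $v$ of $\Pi$ with $h(\lambda)=\lambda(v)$ on that cone. In the corresponding chart $q^v$ is an equation for $E$. By \eqref{eq:chi}, the equation $q^{-v}\tilde\chi_g$ of $Z$ is a power series with constant term $1$. It restricts to $(q^{\pm r_e}-1)^2$ on $B_e$, and to $1$ on the other boundary curves. If $r_e$ is $\ell$ times a primitive vector of $X_g$, then $Z\cdot B_e=2\ell$, while the index in the statement is $\ell\,\lambda_{B_e}(s_e)=\ell\,h(\lambda_{B_e})$.
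\end{proof}

In positive characteristic, $Z$ may have more components and higher multiplicities than over $\CC$. The next result holds for each component separately.

\begin{prop}\label{prop:slope}
Every irreducible component $C$ of $Z$ satisfies
\[
E\cdot C=12\,L\cdot C,\qquad Z\cdot C=-2\,L\cdot C<0 .
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:product} there is a finite surjection $C'\to C$ from a smooth projective curve such that the generic fibre of $\mathcal A$ over $C'$ is a polarized product $A_1\times A_2$ of elliptic curves. The pullback of $\mathcal A$ is semi-abelian, so it is the identity component of the N\'eron model. Hence $A_1$ and $A_2$ are semistable, and $L$ pulls back to the product of their Hodge bundles. Their discriminants $\Delta_1$ and $\Delta_2$ give
\[
12\deg_{C'}L=\sum_{P\in C'}(\ord_P\Delta_1+\ord_P\Delta_2).
\]
Points over $Y^\circ$ contribute nothing to this sum.

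Let $P$ lie over the boundary, and define a linear form by $\lambda(\xi)=\ord_Pq^\xi$. It is positive on totally positive elements. By the local equation of $E$ found above, the pullback of $E$ has multiplicity $h(\lambda)$ at $P$.

By Theorem \ref{thm:model}(1), the monodromy pairing at $P$ is the form $\lambda(\mu\nu)$ on $\fb$. This pairing is an invariant of the polarized abelian surface \cite[Chapter III]{FC}, so it is the orthogonal sum of the pairings of the Tate curves $A_1$ and $A_2$. Thus $\fb$ has a basis with
\[
\lambda(\nu_1\nu_2)=0,\qquad\lambda(\nu_i^2)=\ord_P\Delta_i .
\]
The first equation forces $\Nm(\nu_1\nu_2)<0$. So, up to order and signs, the basis is an edge $e$, and $\lambda=\lambda(s_e)t_e$. Lemma \ref{lem:polygon}(1) now gives
\[
h(\lambda)=\lambda(s_e)=\ord_P\Delta_1+\ord_P\Delta_2 .
\]
Summing over $P$ proves the first formula. The second follows from $Z\sim10L-E$ and Theorem \ref{thm:model}(2).
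\end{proof}

\section{Hecke and Sturm bounds}

\begin{thm}[Hecke and Sturm bound]\label{thm:main}
Let $\Gamma\subset\Gamma_K$ be a congruence subgroup and $G\in M_k(\Gamma)$.
\begin{enumerate}
\item If $a_g(\xi)=0$ for all $(g,\xi)\in\Sigma_k(\Gamma)$, then $G=0$.
\item Suppose that the coefficients of $G$ at all cusps lie in the local ring of a number field at a prime $\fp$, and let $m\ge1$. If $a_g(\xi)\equiv0\pmod{\fp^m}$ for all $(g,\xi)\in\Sigma_k(\Gamma)$, then this congruence holds for all coefficients at all cusps.
\end{enumerate}
\end{thm}

The proof rests on a divisibility property of leading terms. For an integral form $G$ put
\[
\ord(G)=\min\{t(\xi): g\text{ a frame},\ \tilde a_g(\xi)\ne0\},
\]
with the value $\infty$ if the set is empty. The minimum exists, since the values $t(\xi)$ are nonnegative rational numbers with bounded denominators. Given a frame $g$, an edge $e$ of its ideal, and $\tau>0$, put
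\[
\ini_{e,\tau}(G)=\sum_{t_e(\xi)=\tau}\tilde a_g(\xi)\,q^\xi .
\]
This finite sum lies in the group algebra $\FF[K]$ of the additive group of $K$. That algebra is an increasing union of Laurent polynomial rings, so it is an integrally closed domain. If $\ord(G)\ge\tau$, every exponent that occurs has $t(\xi)=t_e(\xi)=\tau$. By Lemma \ref{lem:polygon} it then lies on the segment $\tau[v_e^-,v_e^+]$.

\begin{prop}\label{prop:divide}
Let $G\in M_k(\Gamma)$ be integral with $\ord(G)\ge\tau$. Suppose that $\tau$ and $j=6\tau-k/2$ are positive integers. Then $(q^{r_e}-1)^{2j}$ divides $\ini_{e,\tau}(G)$ in $\FF[K]$, for every frame and every edge.
\end{prop}

\begin{proof}
Suppose first that $\Gamma=\Gamma_K$. Then $G$ defines a section of $L^k$ on $Y$, which we may assume is nonzero. Each exponent $\xi$ that occurs lies in $t(\xi)\Pi$, so $\lambda_B(\xi)\ge\tau h(\lambda_B)$. Therefore $\Div(G)-\tau E$ is effective.

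By Lemma \ref{lem:boundary}, $Z\neq 0$. Let $\mu\ge0$ be the largest rational number such that
\[
R=\Div(G)-\tau E-\mu Z
\]
is effective. Some component $C$ of $Z$ is not a component of $R$. By Proposition \ref{prop:slope},
\[
0\le R\cdot C=(k-12\tau+2\mu)\,L\cdot C ,
\]
so $\mu\ge j$. Along the open orbit of $B_e$, the divisor $\tau E+jZ$ has the equation $q^{(\tau-j)v_e^-}\tilde\chi_g^{\,j}$. The quotient of $\tilde G_g$ by this equation is therefore regular there. By \eqref{eq:chi}, its restriction to the orbit is
\[
q^{-\tau v_e^-}\ini_{e,\tau}(G)\big/(q^{r_e}-1)^{2j}.
\]
A regular function on the orbit is a Laurent polynomial, which proves the claim for $\Gamma_K$.

For general $\Gamma$, of index $d$, write
\[
\prod_{\gamma\in\Gamma\backslash\Gamma_K}(T-G|_k\gamma)=T^d+F_1T^{d-1}+\dots+F_d .
\]
If $g$ is a frame, then $\gamma g$ is a frame with the same ideal, and $(G|_k\gamma)_g=G_{\gamma g}$. So $F_i\in M_{ik}(\Gamma_K)$ is integral, and $\ord(F_i)\ge i\tau$ because $t$ is superadditive. By the first case, $(q^{r_e}-1)^{2ij}$ divides $\ini_{e,i\tau}(F_i)$. Now put $T=G$, expand in the frame $g$, and keep the terms with $t_e=d\tau$. We obtain
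\[
\ini_{e,\tau}(G)^d+\sum_{i=1}^d\ini_{e,i\tau}(F_i)\,\ini_{e,\tau}(G)^{d-i}=0 .
\]
Hence $\ini_{e,\tau}(G)/(q^{r_e}-1)^{2j}$ is integral over $\FF[K]$, and so belongs to it.
\end{proof}

The second step uses no model of the surface of $\Gamma$. This is why $\fp$ may divide the level.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (2), dividing repeatedly by a uniformizer reduces us to $m=1$, and we extend $\fp$ to $\overline\QQ$. In both parts we then have to show the following: if $\tau=\ord(G)$ is finite, some coefficient with $\wt(\xi)\le k$ has $\tilde a_g(\xi)\ne0$.

If $12\tau\le k$, an exponent with $t(\xi)=\tau$ will do, because $\wt\le12t$. Otherwise $j=6\tau-k/2>0$. Choose a frame and an edge with $\ini_{e,\tau}(G)\ne0$, and an integer $N\ge1$ such that $N\tau$ and $Nj$ are integers. By Proposition \ref{prop:divide} applied to $G^N$, the polynomial $\ini_{e,\tau}(G)^N$ is divisible by $(q^{r_e}-1)^{2Nj}$.

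Newton polygons add under multiplication. So the two extreme exponents of $\ini_{e,\tau}(G)$ differ by at least $2jr_e=j(v_e^+-v_e^-)$. All its exponents have the form $xv_e^++(\tau-x)v_e^-$ with $0\le x\le\tau$. One of them therefore has $x\ge j>0$, and for this one
\[
\wt(\xi)=12\tau-2x\le12\tau-2j=k.\qedhere
\]
\end{proof}

\section{The number of coefficients}

\begin{thm}\label{thm:count}
Let $\Gamma$ have index $d$ in $\Gamma_K$, and let $k\ge1$. Then
\[
|\Sigma_k(\Gamma)|\le\tfrac12d\,\zeta_K(-1)(k+16)^2,\qquad
|\Sigma_k(\Gamma)|=\tfrac12d\,\zeta_K(-1)k^2+O_\varepsilon(dkD^{1+\varepsilon}),
\]
where the implied constant depends only on $\varepsilon>0$.
\end{thm}

\begin{proof}
Write $\xi=ts_e+ur_e$. In the coordinates $(t,u)$, the tooth of $e$ is the triangle
\begin{equation}\label{eq:tooth}
-t<u\le t,\qquad11t-u\le k,
\end{equation}
of area $k^2/120$. The lattice $X_g$ contains $\ZZ^2$ with index $I_{g,e}=m_e[X_g:\fb^2]$. Sum over the cusps of $\Gamma$ and over the teeth modulo $V_g$. The formula for the widths and Lemma \ref{lem:siegel} give
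\[
\sum I_{g,e}=d\sum_{e\in\mathcal E}m_e=60\,d\,\zeta_K(-1).
\]

In the unimodular coordinates $(t,t-u)$, the closed triangle has widths $k/10$ and $k/6$. A coset of $\ZZ^2$ has at most as many points in it as the area of its Minkowski sum with the unit square, which is
\[
\frac{k^2}{120}+\frac k{10}+\frac k6+1\le\frac{(k+16)^2}{120}.
\]
The closed triangles contain $0$, so this proves the inequality.

Let $\varrho_e\le1$ be the covering radius of $\fb^2$ for the maximum norm in $(t,u)$. Comparing with Voronoi cells, the triangle \eqref{eq:tooth} contains $I_{g,e}(k^2/120+O(k\varrho_e))$ points of $X_g$.

Represent $e$ by a triple with $a\le c$, and suppose $b\ne0$. Every point of the plane is within $a/|b|$ of $\RR(a,-b)+\ZZ^2$. By \eqref{eq:lattice} it follows that $\varrho_e\le a/|b|+(a+|b|)/m_e$. Hence
\[
m_e\varrho_e\le2ac/|b|+2\sqrt D=O\big(D/(1+|b|)\big),
\]
and the last bound is also true for $b=0$. There are $O_\varepsilon(D^\varepsilon)$ triples for each $b$, so $\sum_{\mathcal E}m_e\varrho_e=O_\varepsilon(D^{1+\varepsilon})$. Finally, the indices $\xi=0$ contribute the number of cusps, which is $O(dD)$.
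\end{proof}

By Shimizu's formula \cite{Shz}, $\dim M_k(\Gamma)=\frac12d\,\zeta_K(-1)k^2+O_\Gamma(k)$. This completes the proof of the theorem in the introduction.

\begin{remark}
The comparison with the dimension can be made uniform. If $\Gamma/\pm1$ is torsion free and $k\ge4$ is even, then $\dim S_k(\Gamma)=\frac12d\,\zeta_K(-1)k(k-2)+1+\dim S_2(\Gamma)$ \cite[Chapter IV]{vdG}. So, for every field and every such level,
\[
1\le\frac{|\Sigma_k(\Gamma)|}{\dim M_k(\Gamma)}\le\frac{(k+16)^2}{k(k-2)} .
\]
\end{remark}

\begin{remark}\label{rem:convex}
A bound for $\ord(G)$ alone cannot give this result. The powers of $\chi$ have $\ord=k/10$, and the region $t\le k/10$ contains asymptotically $\frac65\dim M_k(\Gamma)$ indices.
\end{remark}

\section{General weights and levels}

In this section the weight is $\mathbf k=(k_1,k_2)$, with $k_1,k_2>0$ of the same parity.

\subsection{Bounds at a single cusp}
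We use the frame $g=1$, for which $\fb=\OK$. Let $\mathcal E_\infty\subset\mathcal E$ be the set of classes of edges of $\OK$, and define $\phi$ by
\[
\sum_{e\in\mathcal E_\infty}m_e=60\,\phi\,\zeta_K(-1).
\]

\begin{thm}\label{thm:onecusp}
We have $\phi\ge2/5$, and $\phi=1$ if $K$ has class number one. Let $\Gamma\subset\Gamma_K$ be a congruence subgroup of index $d$, let $w$ be the width of $\infty$, and let $G=\sum a(\xi)q^\xi$ be a form of weight $\mathbf k$ for $\Gamma$. If $a(\xi)=0$ whenever
\[
t(\xi)\le\frac{(k_1+k_2)\,d}{20\,\phi\,w},
\]
then $G=0$. If the $a(\xi)$ lie in a number field and are integral at a prime $\fp$, the same holds modulo $\fp$.
\end{thm}

Any congruence subgroup of $\SL_2(K)$ is covered, by intersecting it with $\Gamma_K$. In parallel weight, the number of indices modulo units is asymptotic to $\frac{6d}{5\phi w}\dim M_k(\Gamma)$. For $\Gamma_K$ this factor is at most $3$.

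We first prove a valence inequality. For an integral form $F$ for $\Gamma_K$ and $e\in\mathcal E$, let $\ord_e(F)$ be the minimum of $t_e$ on the exponents of $\tilde F_g$.

\begin{prop}\label{prop:valence}
If $F\in M_k(\Gamma_K)$ is integral with nonzero reduction, then
\[
\sum_{e\in\mathcal E}m_e\ord_e(F)\le6k\,\zeta_K(-1),
\]
with equality for $F=\chi$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:slope}, the class $H=2L+Z$ has degree zero on the components of $Z$. It has nonnegative degree on all other curves. So $kH\cdot L=H\cdot\Div(F)$ is at least the contribution of the boundary part of $\Div(F)$. The coefficient of $B_e$ in $\Div(F)$ is $h(\lambda_{B_e})\ord_e(F)$, and Lemma \ref{lem:boundary} gives
\[
k\,H\cdot L\ge2\,[\Gamma_K:\Gamma(n)]\sum_{e\in\mathcal E}m_e\ord_e(F).
\]
For $F=\chi$ this is an equality, because $H\cdot Z=0$. Since $\ord_e(\chi)=1$, comparing the two cases and using Lemma \ref{lem:siegel} gives the result.
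\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onecusp}]
Suppose that $\tau=\min\{t(\xi):\tilde a(\xi)\ne0\}$ is finite. In the Sturm case, each $G|\gamma$ with $\gamma\in\Gamma_K$ has coefficients in a number field, with bounded denominators (\cite[\S1]{Sh}, \cite[\S6]{Ra}). Rescale each one so that its expansion at $\infty$ is integral with nonzero reduction.

Let $F_0$ be the product of these translates over $\Gamma\backslash\Gamma_K$. Exactly $w$ cosets are represented by upper triangular matrices. The exponents of their reductions are those of $\tilde G$ multiplied by squares of units. So $t\ge w\tau$ on the exponents of $\tilde F_0$.

The group $\Gamma_K$ and the polygon $\Pi$ of $\OK$ are stable under conjugation. Hence $F=F_0(z_1,z_2)F_0(z_2,z_1)$ is a form of parallel weight $d(k_1+k_2)$ for $\Gamma_K$, and $\ord_e(F)\ge2w\tau$ for $e\in\mathcal E_\infty$. Its reduction at $\infty$ is a product of nonzero series, hence nonzero, and $F$ is integral by Theorem \ref{thm:model}(3). Proposition \ref{prop:valence} gives $120\,\phi\,w\tau\le6d(k_1+k_2)$, as required.

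It remains to bound $\phi$. If the class number is one, then $\phi=1$ by Lemma \ref{lem:siegel}. Otherwise $D\ge40$, so $\rho=\sqrt D/2>3$. The triples $(1,b,\rho^2-b^2/4)$ give elements of $\mathcal E_\infty$. They are distinct, except that $(1,b,1)\sim(1,-b,1)$.

Let $2\rho_0$ be the number of values of $b$, so that $|\rho_0-\rho|\le\frac12$. The midpoint rule for a concave function gives
\[
\sum_{\mathcal E_\infty}m_e\ge2\rho_0-2+\int_{-\rho_0}^{\rho_0}(\rho^2-x^2)\,dx
\ge2\rho-3+\frac{4\rho^3}3-\frac\rho2-\frac1{12}\ge\frac{D^{3/2}}6 .
\]
On the other hand, $60\,\zeta_K(-1)=15\pi^{-4}D^{3/2}\zeta_K(2)\le\frac5{12}D^{3/2}$, because $\zeta_K(2)\le\zeta(2)^2$. Thus $\phi\ge2/5$.
\end{proof}

\subsection{A uniform Hecke bound}
Intersecting a group with $\Gamma_K$ costs a factor that depends on the group. Over $\CC$ this can be avoided.

Let $\Gamma\subset\SL_2(K)$ be any congruence subgroup, and let $\mathrm v$ be the volume of $\Gamma\backslash\HH^2$ for the measure $\prod dx_i\,dy_i/y_i^2$. Let $G\ne0$ have weight $\mathbf k$. At a cusp $g\infty$, let $P_g$ be the closed convex hull of the sets $\xi+\RR_{\ge0}^2$, for $\xi$ an exponent of $G|g$. Let $\alpha_g$ be the area of $V_g\backslash(\RR_{>0}^2\smallsetminus P_g)$, normalized so that $X_g$ has covolume one.

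\begin{thm}\label{thm:area}
Summing over the cusps of $\Gamma$,
\[
\sum_g\alpha_g\le\frac{45}2\cdot\frac{k_1k_2\,\mathrm v}{(4\pi)^2}.
\]
\end{thm}

The second factor is the main term of the dimension. By Remark \ref{rem:convex}, $45/2$ cannot be replaced by a constant smaller than $6/5$. The proof uses the exponential decay of partial Bergman densities near a locus of imposed vanishing, a phenomenon familiar in complex geometry \cite{RS}.

\begin{proof}
Put $\eta(y)=(k_1/4\pi y_1,\,k_2/4\pi y_2)$. Let $f_g$ be the characteristic function of the open set $\{z\in\HH^2:3\eta(\img z)\notin P_g\}$. By the change of variables $y\mapsto3\eta(y)$, its integral modulo the stabilizer of the cusp is $(4\pi)^2\alpha_g/(9k_1k_2)$. Write $\sum_g\int f_g=\theta\,\mathrm v$. We must show that $\theta\le5/2$.

Let $\Theta$ be the sum over the cusps of the incomplete Eisenstein series formed from the $f_g$, and let $\Omega\subset\Gamma\backslash\HH^2$ be the open set where $\Theta>0$. For a congruence subgroup, the scattering matrices are unitary on $\operatorname{Re}s=\frac12$ and the residual spectrum consists of the constants. The inner product formula \cite[\S\S3--4]{GJ} therefore gives
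\[
\int\Theta^2\le\frac1{\mathrm v}\Big(\sum_g\int f_g\Big)^2+2\sum_g\int f_g^2=(\theta^2+2\theta)\,\mathrm v .
\]
To be precise, one applies it to smooth compactly supported functions increasing to the $f_g$. Since $\int\Theta=\theta\,\mathrm v$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:omega}
\Vol(\Omega)\ge\frac{\theta}{\theta+2}\,\mathrm v .
\end{equation}

For large even $m$, consider $W_m=G^mS_{2m\mathbf k}(\Gamma)\subset S_{3m\mathbf k}(\Gamma)$. The ratio of the two dimensions tends to $4/9$. We claim that for each compact $\Omega_0\subset\Omega$, uniformly in $F\in W_m$ of Petersson norm one,
\begin{equation}\label{eq:decay}
\int_{\Omega_0}|F|^2y_1^{3mk_1}y_2^{3mk_2}\longrightarrow0 .
\end{equation}

The exponents of $F|g$ lie in $mP_g$. If $3\eta(y^0)\notin P_g$, there are a vector $u$ and $\delta>0$ such that $\langle u,\xi-3\eta(y)\rangle\ge\delta$ for all $\xi\in P_g$ and all $y$ near $y^0$. For $\xi\in mP_g$ and such $y$, the function
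\[
\psi_\xi(y)=y_1^{3mk_1}y_2^{3mk_2}e^{-4\pi\langle\xi,y\rangle}
\]
has logarithmic derivative $4\pi\langle u,3m\eta(y)-\xi\rangle\le-4\pi m\delta$ in the direction $u$. So for a fixed small $\sigma>0$ we have $\psi_\xi(y)\le e^{-4\pi m\delta\sigma}\psi_\xi(y-\sigma u)$ on a small disc around $y^0$.

By Parseval's identity, the integral of $|F|g|^2y_1^{3mk_1}y_2^{3mk_2}$ over the product of a period parallelogram with this disc is $O(e^{-4\pi m\delta\sigma})$ times the integral with the disc translated. The latter is bounded, since the region is compact and $F$ has norm one. Finitely many such regions cover $\Omega_0$, which proves \eqref{eq:decay}.

Let $\mathcal B_m=\sum|F_i|^2y_1^{3mk_1}y_2^{3mk_2}$, summed over an orthonormal basis of $S_{3m\mathbf k}(\Gamma)$. By the series for the reproducing kernel \cite{Shz}, $\mathcal B_m(z)$ is $(3mk_1-1)(3mk_2-1)/(4\pi)^2$ times an absolutely convergent sum over $\Gamma/\pm1$. The identity contributes $1$. If $z$ is not an elliptic point, every other term is the $m$-th power of a number of modulus less than $1$. By dominated convergence, $\mathcal B_m/\dim S_{3m\mathbf k}(\Gamma)\to1/\mathrm v$ almost everywhere.

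Choosing the basis to extend a basis of $W_m$, we get from \eqref{eq:decay} that
\[
(1-o(1))\dim W_m\le\dim S_{3m\mathbf k}(\Gamma)-\int_{\Omega_0}\mathcal B_m .
\]
Fatou's lemma gives $\Vol(\Omega_0)\le\frac59\mathrm v$. As $\Omega_0$ is arbitrary, \eqref{eq:omega} gives $\theta\le5/2$.
\end{proof}

\begin{coro}
Let $\fa$ be any fractional ideal. If a nonzero form of weight $\mathbf k$ for $\SL_2(\OK,\fa)$ vanishes to order $a$ along the resolution cycle $(b_j)$ of a cusp, then
\[
a^2\sum_j(b_j-2)\le\frac{45}2\,k_1k_2\,\zeta_K(-1).
\]
\end{coro}

\begin{proof}
Here $\mathrm v=8\pi^2\zeta_K(-1)$. Let $A_j$ be the vectors defining the resolution, so that consecutive ones are bases of the translation lattice and $A_{j-1}+A_{j+1}=b_jA_j$. The hypothesis says that $P_g$ lies in the polygon $\{\xi:\Tr(\xi A_j)\ge a\text{ for all }j\}$; see \cite[\S3]{BP}. The $j$-th side of this polygon has lattice length $a(b_j-2)$ and lattice distance $a$ from the origin. Thus $\alpha_g\ge\frac12a^2\sum_j(b_j-2)$.
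\end{proof}

\section{Examples}

By \eqref{eq:lattice} and \eqref{eq:tooth}, the nonzero indices in $\Sigma_k(\Gamma_K)$ attached to a triple $(a,b,c)$ correspond to the pairs
\[
(i,l)\in\ZZ(a,-b)+(a+c)\ZZ^2,\qquad-i<l\le i,\qquad11i-l\le k(a+c).
\]
For cusp forms only these indices are needed. In both examples below, $\Gamma_K$ is conjugate to $\SL_2(\OK)$.

\subsection{The case $\QQ(\sqrt{29})$}
There is one cusp, and the triples are
\[
(1,1,7),\quad(1,-1,7),\quad(1,3,5),\quad(1,-3,5),\quad(1,5,1).
\]
The numbers $a+c$ add up to $30=60\,\zeta_K(-1)$. For $k=2$ the only nonzero index is $\xi=1$. For $k=20$ the five triples contribute $23$, $34$, $21$, $21$ and $7$ indices.

\subsection{The case $\QQ(\sqrt{10})$}
There are two cusps, and the triples are
\[
(1,0,10),\ (2,0,5),\ (1,\pm2,9),\ (3,2,3),\ (1,\pm4,6),\ (2,\pm4,3),\ (1,6,1).
\]
For $k=20$ they contribute $40$, $25$, $2\cdot33$, $19$, $2\cdot25$, $2\cdot17$ and $7$ indices.

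The table compares these counts with the dimensions and the counts given in \cite[\S7]{BP}. The latter use one cusp.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$D$ & $k$ & $\dim S_k$ & Theorem \ref{thm:main} & \cite{BP}\\
\hline
$29$ & $2$ & $1$ & $1$ & $5$\\
$29$ & $20$ & $92$ & $106$ & $390$\\
$40$ & $2$ & $1$ & $3$ & $6$\\
$40$ & $20$ & $212$ & $241$ & $1518$\\
\hline
\end{tabular}
\end{center}

\end{document}
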